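# A short proof of the Aishwarya–Li comparison theorem by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aishwarya and Li proved that applying a 1-Lipschitz map to a probability measure on $\mathbb R^n$ cannot decrease the internal energy of its Gaussian convolution, for energies in the $k$-th pressure class with $2k\ge n$. We give a short proof of the full theorem using only calculus and monotone convergence. It rests on an identity for smooth functions of the distances to finitely many points. The identity does not involve Gaussians, and in the plane it gives majorisation for every radially nonincreasing kernel.

## 1. The theorem and its background

Let $\gamma_s(z)=Ce^{-|z|^2/2s}$ on $\mathbb R^n$, where $s>0$ and $C=(2\pi s)^{-n/2}$. Let $U:[0,\infty)\to\mathbb R$ be convex with $U(0)=0$. Its *pressure*
$$P(r)=rU'_+(r)-U(r),\qquad r>0,$$
is nonnegative and nondecreasing. Write $\Delta_cP(r)=P(cr)-P(r)$. For an integer $k\ge1$, the class $\mathcal{PC}_k$ consists of those $U$ with
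$$\Delta_{c_1}\cdots\Delta_{c_k}P\ge0\qquad\text{for all }c_1,\dots,c_k\ge1 .$$

**Theorem 1** (Aishwarya–Li [3, Theorem 1.3]). *Let $\mu$ be a probability measure on $\mathbb R^n$, let $T:\mathbb R^n\to\mathbb R^n$ be 1-Lipschitz, and let $s>0$. If $U\in\mathcal{PC}_k$ and $2k\ge n$, then*
$$\int_{\mathbb R^n}U(\mu*\gamma_s)\le\int_{\mathbb R^n}U(T_\#\mu*\gamma_s).\tag{1}$$

Both integrals exist in $[-\infty,\infty)$, because the densities are at most $C$ and $U(r)\le rU(C)/C$ on $[0,C]$. No moment condition on $\mu$ or smoothness of $U$ is assumed. Every convex $U$ with $U(0)=0$ lies in $\mathcal{PC}_1$, so for $n\le2$ the theorem gives full majorisation [3, Theorem 1.2].

**Previous work.** The problem comes from the Kneser–Poulsen conjecture, which says that contracting the centres of finitely many balls cannot increase the volume of their union. Csikós [8] proved this for continuous contractions, using a first variation formula. Bezdek and Connelly [6] proved it in the plane, by applying that formula to a motion in two extra dimensions. For recent progress see [5, 12]. Entropic versions were proposed in [1], and the case of Rényi entropies with Gaussian noise was proved in [2] by constructing a volume-contracting flow.

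To my knowledge, the only previous proof of Theorem 1 is that of [3]. It combines the Bezdek–Connelly lifting with two auxiliary theorems.

* The first is a comparison for continuous contractions [3, Theorem 1.4]. Its proof uses an exact formula for the integrals of all integer powers of a Gaussian mixture, random Stieltjes measures, Bernstein polynomials and the stochastic order.
* The second describes the image of each pressure class under Gaussian marginalisation [3, Theorem 1.5]. This requires inverting the marginalisation on nonsmooth energies and following convexity and the difference conditions through the inverse.

**What is new.** The proof below uses neither auxiliary theorem, and it uses no flow or Gaussian moment formula. We regard the integrand in (1) as a function of the squared distances to the atoms of $\mu$. For an arbitrary smooth function of these distances, one integration by parts gives an exact formula for the change in its integral (Proposition 3). The chain rule then turns the sign condition in that formula into the pressure condition. Nonsmooth energies are handled once, at the end, by monotone convergence.

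Sections 2 and 3 contain the whole proof. Section 4 gives by-products: an extension of the planar theorem to all radially nonincreasing kernels, the Bezdek–Connelly theorem, and the energy comparison for continuous contractions.

**Borrowed ideas.** Like [3], we add dimensions and remove them in pairs by polar coordinates. This device is due to Bezdek and Connelly [6]. The lifting appears in Alexander [4], and Gorbovickis [9] iterated the removal. Our path is the usual one from Gaussian comparison, and is also used in [5]. Lemma 2(b) is a smooth counterpart of Csikós's formula, and Proposition 3 is modelled on the interpolation formulas of Slepian [11] and Kahane [10].

## 2. An identity for functions of distances

Call a smooth function $F:\mathbb R^N\to\mathbb R$ *admissible* if $F(q)=0$ whenever $\min_iq_i$ is sufficiently large. Its partial derivatives $F_i,F_{ij},\dots$ are then admissible too. For points $p=(p_1,\dots,p_N)$ in $\mathbb R^d$, put
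$$I_d(F;p)=\int_{\mathbb R^d}F\bigl(|z-p_1|^2,\dots,|z-p_N|^2\bigr)\,dz .$$
This is unchanged if an isometry is applied to $p$. The integrand is smooth and has compact support in $z$, locally uniformly in $p$, so we may differentiate under the integral sign. Let
$$L=-\frac1\pi(\partial_1+\dots+\partial_N).$$

**Lemma 2.** *Let $F$ be admissible.*

*(a) For points in $\mathbb R^d\subset\mathbb R^{d+2}$, we have $I_{d+2}(LF;p)=I_d(F;p)$.*

*(b) Along any smooth motion $p(t)$ in $\mathbb R^d$,*
$$\frac d{dt}I_d(LF;p)=-\frac1\pi\sum_{i<j}I_d(F_{ij};p)\,\frac d{dt}|p_i-p_j|^2 .$$

*Proof.* (a) The extra variable $\zeta\in\mathbb R^2$ adds $|\zeta|^2$ to every squared distance. With $\mathbf 1=(1,\dots,1)$, polar coordinates give
$$\int_{\mathbb R^2}LF(q+|\zeta|^2\mathbf 1)\,d\zeta=-\int_0^\infty\frac d{du}F(q+u\mathbf 1)\,du=F(q).$$
Now integrate over the remaining $d$ variables.

(b) Evaluate all derivatives of $F$ at $(|z-p_1|^2,\dots,|z-p_N|^2)$. By the chain rule,
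$$\nabla_{p_i}I_d(LF;p)=\frac2\pi\sum_j\int(z-p_i)F_{ij}\,dz .$$
The gradient of a compactly supported function has integral zero, so
$$0=\frac1\pi\int\nabla_z(F_i)\,dz=\frac2\pi\sum_j\int(z-p_j)F_{ij}\,dz .$$
Subtracting gives
$$\nabla_{p_i}I_d(LF;p)=\frac2\pi\sum_j(p_j-p_i)\,I_d(F_{ij};p).$$
Take the inner product with $\dot p_i$, sum over $i$, and use $F_{ij}=F_{ji}$. ∎

**Proposition 3.** *Let $x_1,\dots,x_N,y_1,\dots,y_N\in\mathbb R^n$, let $2k\ge n$, and put*
$$\delta_{ij}=|x_i-x_j|^2-|y_i-y_j|^2,\qquad p_i(t)=(x_i\cos t,\;y_i\sin t)\in\mathbb R^{2n}\subset\mathbb R^{n+2k}.$$
*For every admissible $\Phi$,*
$$I_n(\Phi;y)-I_n(\Phi;x)=\frac1\pi\sum_{i<j}\delta_{ij}\int_0^{\pi/2}I_{n+2k}\bigl(L^{k-1}\Phi_{ij};p(t)\bigr)\sin2t\,dt.\tag{2}$$
*In particular, if $\delta_{ij}\ge0$ and $L^{k-1}\Phi_{ij}\ge0$ for all $i\ne j$, then $I_n(\Phi;x)\le I_n(\Phi;y)$.*

*Proof.* By $k$ applications of Lemma 2(a), the function $t\mapsto I_{n+2k}(L^k\Phi;p(t))$ equals $I_n(\Phi;x)$ at $t=0$ and $I_n(\Phi;y)$ at $t=\pi/2$. Its derivative is given by Lemma 2(b) with $F=L^{k-1}\Phi$, where $\frac d{dt}|p_i-p_j|^2=-\delta_{ij}\sin2t$. ∎

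## 3. Proof of Theorem 1

Write $f_0=\mu*\gamma_s$, $f_1=T_\#\mu*\gamma_s$ and $D=r\frac d{dr}$.

### Step 1. Inequality (1) holds if $U$ is smooth, vanishes near $0$, and satisfies $D^kP\ge0$

First let $\mu=\sum_{i=1}^Nw_i\delta_{x_i}$ with $w_i>0$, and put $y_i=T(x_i)$. Define functions of $q\in\mathbb R^N$ by
$$g_i=Cw_ie^{-q_i/2s},\qquad\rho=\sum_ig_i,\qquad\Phi=U(\rho).$$
Then $\Phi$ is admissible, and the two sides of (1) are $I_n(\Phi;x)$ and $I_n(\Phi;y)$. Since $DP=r^2U''$, for $i\ne j$ we have
$$\Phi_{ij}=\frac{g_ig_j}{4s^2}\,U''(\rho)=\frac1{4s^2}\,\frac{g_ig_j}{\rho^2}\,(DP)(\rho).$$
The shift $q\mapsto q+u\mathbf 1$ fixes each ratio $g_i/\rho$ and multiplies $\rho$ by $e^{-u/2s}$. So $L$ annihilates these ratios and acts on functions of $\rho$ as $D/(2\pi s)$. Hence
$$L^{k-1}\Phi_{ij}=\frac1{4s^2(2\pi s)^{k-1}}\,\frac{g_ig_j}{\rho^2}\,(D^kP)(\rho).\tag{3}$$
This is nonnegative, so Proposition 3 gives (1).

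For general $\mu$, take finitely supported probability measures $\mu_m\to\mu$ weakly. Then $\mu_m*\gamma_s\to f_0$ and $T_\#\mu_m*\gamma_s\to f_1$ pointwise, and hence in $L^1$ by Scheffé's lemma. Since $U$ is Lipschitz on $[0,C]$, inequality (1) passes to the limit.

### Step 2. General $U\in\mathcal{PC}_k$

The function $U(r)/r$ is locally Lipschitz on $(0,\infty)$, with derivative $P(r)/r^2$ almost everywhere. Thus
$$U(r)=\frac{U(C)}C\,r-r\int_r^C\frac{P(a)}{a^2}\,da,\qquad0<r\le C.\tag{4}$$
Recall that $0<f_0,f_1\le C$. The subtracted term in (4) is at least $P(0+)(1-r/C)$. So if $P(0+)>0$, both sides of (1) equal $-\infty$. Assume from now on that $P(0+)=0$.

By (4) and Tonelli's theorem, (1) is equivalent to
$$\int_0^CP(a)W_1(a)\,da\le\int_0^CP(a)W_0(a)\,da,\qquad W_i(a)=\frac1{a^2}\int_{\{f_i<a\}}f_i .\tag{5}$$
Since $W_i\ge0$, inequality (5) is preserved under almost everywhere increasing limits of nonnegative functions $P$. We reach our $P$ from pressures covered by Step 1 through two such limits.

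*Smoothing.* The function $h(u)=P(e^u)$ is nondecreasing, tends to $0$ at $-\infty$, and has nonnegative $k$-th forward differences. Fix a smooth probability density $\eta$ supported in $(0,1)$, and set
$$h_m(u)=\int_0^1h(u-v/m)\,\eta(v)\,dv .$$
Then $h_m\uparrow h$ outside a countable set. Each $h_m$ is smooth and has nonnegative $k$-th differences, so $h_m^{(k)}\ge0$. For every $j\ge0$,
$$|h_m^{(j)}(u)|\le m^j\|\eta^{(j)}\|_1\,h(u)\longrightarrow0\qquad(u\to-\infty).$$
Integrating $k$ times from $-\infty$ therefore gives
$$h_m(u)=\int_{-\infty}^u\frac{(u-v)^{k-1}}{(k-1)!}\,h_m^{(k)}(v)\,dv .\tag{6}$$

*Cutting off.* Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $h_{m,l}$ by inserting the factor $\chi(v+l)$ into the integral in (6). Then $h_{m,l}$ is smooth and nonnegative, vanishes on $(-\infty,-l]$, and has nonnegative $k$-th derivative. Also $h_{m,l}\uparrow h_m$ as $l\to\infty$.

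The function $P_{m,l}(r)=h_{m,l}(\log r)$ satisfies $D^kP_{m,l}\ge0$. It is the pressure of
$$U_{m,l}(r)=r\int_0^r\frac{P_{m,l}(a)}{a^2}\,da,$$
which is smooth and vanishes near $0$. By Step 1, (5) holds for $P_{m,l}$. Letting $l\to\infty$ and then $m\to\infty$ gives (5) for $P$. This proves Theorem 1. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

For $n\le2$ we may take $k=1$. The condition on $\Phi$ in Proposition 3 is then simply $\Phi_{ij}\ge0$ for $i\ne j$, and the Gaussian can be replaced by any radially nonincreasing kernel.

**Corollary 4.** *Let $n\le2$, and let $K$ be a radially symmetric, radially nonincreasing probability density on $\mathbb R^n$. For every probability measure $\mu$ and every 1-Lipschitz $T:\mathbb R^n\to\mathbb R^n$, the density $\mu*K$ is majorised by $T_\#\mu*K$. That is,*
$$\int(\mu*K-a)_+\le\int(T_\#\mu*K-a)_+\qquad\text{for all }a>0 .$$

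*Proof.* Let $U$ be smooth, convex and Lipschitz, with $U(0)=0$. Suppose first that $\mu=\sum w_i\delta_{x_i}$ is finitely supported and $K(z)=\kappa(|z|^2)$, where $\kappa$ is smooth, nonincreasing and eventually zero. Then $\Phi(q)=U\bigl(\sum w_i\kappa(q_i)\bigr)$ is admissible, and
$$\Phi_{ij}=w_iw_j\,\kappa'(q_i)\kappa'(q_j)\,U''\ge0\qquad(i\ne j).$$
Proposition 3 gives $\int U(\mu*K)\le\int U(T_\#\mu*K)$.

This extends to all $\mu$ as in Step 1. It extends to all $K$ because kernels of the above form are $L^1$-dense among radially nonincreasing densities, and convolution with a probability measure is a contraction of $L^1$. Finally, let nonnegative such $U$ increase to $(r-a)_+$. ∎

Majorisation implies the corresponding comparison of all Rényi entropies (see [1, §2]). So in the plane, for radially symmetric log-concave noise, the inequality asked for in [1, Question 1] holds with no additional assumption. Corollary 4 is close in spirit to the weighted Kneser–Poulsen results of [7], but I have not seen it stated.

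**Corollary 5** (Bezdek–Connelly [6]). *Contracting the centres of finitely many discs in the plane does not increase the area of their union and does not decrease the area of their intersection.*

*Proof.* Let the radii be $r_i$. Choose smooth nonincreasing functions $\kappa_i$ equal to $1$ on $(-\infty,r_i^2]$ and to $0$ on $[r_i^2+\varepsilon,\infty)$. The functions
$$\prod_i\bigl(1-\kappa_i(q_i)\bigr)-1\qquad\text{and}\qquad\prod_i\kappa_i(q_i)$$
are admissible and have nonnegative mixed second derivatives. Apply Proposition 3 to each and let $\varepsilon\to0$. The integrals tend to minus the area of the union and to the area of the intersection, respectively. ∎

Finally, the energy comparison for continuous contractions, which is an input to the proof in [3], follows from (2).

**Corollary 6** ([3, Theorem 1.4(ii)]). *Let $\mu$ be a probability measure on $E\subset\mathbb R^n$. Let $T_t:E\to\mathbb R^n$, $0\le t\le1$, have continuous trajectories, with $T_0$ the identity and every distance $|T_t(x)-T_t(x')|$ nonincreasing in $t$. Then (1) holds with $T=T_1$ whenever $Q(r)=U(r)/r$ is nondecreasing, even if $U$ is not convex.*

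*Proof.* Suppose first that $Q$ is smooth and vanishes near $0$, so that $P=r^2Q'\ge0$. Suppose also that $\mu$ is finitely supported. Fix $k\ge n/2$ and take $\Phi$ as in Step 1. Write the right side of (2) as $\sum_{i<j}\delta_{ij}A_{ij}(x,y)$, where $A_{ij}$ is the coefficient displayed there. It is continuous in $(x,y)$.

The computation giving (3) shows that
$$L^{k-1}\Phi_{ij}=\frac{\pi}{2s}\,L^kG,\qquad G=\frac{g_ig_j}{\rho^2}P(\rho)\ge0 .$$
When $y=x$, every $p(t)$ is congruent to $x$. Lemma 2(a) therefore gives $A_{ij}(x,x)=I_n(G;x)/(2s)\ge0$.

Fix $\varepsilon>0$ and partition $[0,1]$ finely. By uniform continuity, $A_{ij}\ge-\varepsilon$ at each pair of consecutive configurations of the motion. The corresponding $\delta_{ij}$ are nonnegative and telescope. Summing (2) over the partition gives
$$\int U(f_1)-\int U(f_0)\ge-\varepsilon\sum_{i<j}|x_i-x_j|^2 .$$
Let $\varepsilon\to0$, and pass to general $\mu$ as in Step 1, using atoms in $E$.

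Letting $Q$ increase to the indicator of $(a,\infty)$ now gives $\int_{\{f_0>a\}}f_0\le\int_{\{f_1>a\}}f_1$ for every $a>0$. If $X_i$ has density $f_i$, this says that $f_1(X_1)$ stochastically dominates $f_0(X_0)$. Hence $\mathbb E\,Q(f_0(X_0))\le\mathbb E\,Q(f_1(X_1))$ for every nondecreasing $Q$, which is (1). ∎
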